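\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\ijb}{{i\bar\jmath}}
\newcommand{\e}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Simple connectedness along the K\"ahler-Ricci flow]{A short proof of the Chau-Tam theorem on simple connectedness along the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a complete noncompact long time K\"ahler-Ricci flow with uniformly bounded nonnegative holomorphic bisectional curvature and positive Ricci curvature. Chau and Tam showed that if the Ricci curvature stays pinched at one point, then the manifold is simply connected and is biholomorphic to a pseudoconvex domain in $\C^n$. We give a short proof which takes no limits of flows, uses no solitons, and treats all rates of curvature decay at once. The main step compares a local Ricci potential with a multiple of $\log|z|^2$. The proof bounds the injectivity radius at every point and every time. From this bound we also recover the accompanying results of Chau and Tam on biholomorphisms with $\C^n$ and on soliton limits.
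\end{abstract}

\maketitle

\section{Introduction}

This paper concerns complete solutions of the K\"ahler-Ricci flow
\begin{equation}\label{krf}
\frac{\partial g_\ijb}{\partial t}=-R_\ijb,\qquad 0\le t<\infty,
\end{equation}
on a noncompact complex manifold $M^n$, with uniformly bounded nonnegative holomorphic bisectional curvature and with positive Ricci curvature. Write $R$ for the scalar curvature. In \cite{CT-Stein}, Chau and Tam identified the universal cover of $M$ with a pseudoconvex domain in $\C^n$. In \cite{CT} they went on to prove the following result about $M$ itself:

\medskip
{\it If there are $p\in M$ and $c>0$ with $R_\ijb\ge cRg_\ijb$ at $(p,t)$ for every $t$, then $M$ is simply connected. Moreover, it is homeomorphic to $\R^{2n}$ and biholomorphic to a pseudoconvex domain in $\C^n$.}
\medskip

Their proof has three cases, according to the behavior of $R(p,t)$. In each case the flow is rescaled along suitable times, and a local limit is shown to be a soliton. Vector fields approximating the soliton field are then shown to contract a chart, and this makes the chart injective. The complex structure is finally obtained from \cite{CT-complex,CT-Stein}.

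We prove the theorem directly; see Theorems \ref{main} and \ref{domain}. The idea is as follows. Put $\tau=\int_1^tR(p,s)\,ds$, and work on the universal cover in a holomorphic chart $z$ of fixed size for $g(t)$. The Ricci form of the fixed metric $g(1)$ has the potential $u=-\log\det g_\ijb(1)$, which is bounded above independently of $t$. Take any finite number of translates of a small ball by powers of a deck transformation. For large $t$ we have $u\ge-C\tau$ on these translates, while pinching gives $\log|z|^2\le-\tau/C$ there. Stokes' theorem then bounds their total Ricci mass, independently of their number. Hence every deck transformation has finite order, and so is trivial.

The proof also gives an estimate which is not restricted to the point $p$ or to a sequence of times:

\medskip
{\it For all $x\in M$ and $t>0$, the injectivity radius of $g(t)$ at $x$ is at least $c_n\big(t^{-1}+\sup_{s\ge t}R(x,s)\big)^{-1/2}$, where $c_n>0$ depends only on $n$.}
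\medskip

The other assertions in \cite[Theorems 2.1--2.3]{CT} are deduced from it afterwards; see Theorems \ref{cn} and \ref{limits} and Remark \ref{compare}.

Several ingredients come from earlier work. Lifting a shrinking homotopy and gluing charts by the Anders\'en-Lempert theorem are ideas of \cite{CT-Stein}, of which Lemma \ref{inj} and Theorem \ref{domain} are shortened versions. Datar, Pingali and Seshadri \cite{DPS} recently used the Ricci mass $\int\Ric^n$ to show that positive bisectional curvature forces a finite fundamental group. We count translates as they do. Their mass bound rests on solving a global Monge-Amp\`ere equation, whereas ours needs only the maximum of two explicit functions, a familiar device in pluripotential theory (cf.\ \cite{BT}). A preprint of OpenAI \cite{OAI} announces a proof of Yau's uniformization conjecture, again for strictly positive bisectional curvature. According to its outline, it also measures contraction by $\tau$, and it obtains simple connectedness by contracting loops on selected time intervals. No result of \cite{CT-complex,CT-quad,CT-Stein,CT,DPS,OAI} is assumed below.

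The paper is arranged as follows. Simple connectedness and the injectivity radius estimate are proved in \S2, and the complex structure is studied in \S3. The proof of the theorem stated above ends with Theorem \ref{domain}. Soliton limits are treated in \S4.

\section{Long time solutions and simple connectedness}

Throughout the paper we make the following

\medskip
{\sc Basic Assumption:} {\it $M^n$ is connected and noncompact, and $g(t)$ is a complete solution of \eqref{krf}. Its bisectional curvature is nonnegative and bounded on $M\times[0,\infty)$, and its Ricci curvature is positive.}
\medskip

We identify real tangent vectors with their $(1,0)$ parts, and put $|v|^2=g_\ijb v^i\bar v^j$ and $R=g^{\ijb}R_\ijb$. Distances, balls and lengths for $g(t)$ are written $d_t$, $B_t$ and $L_t$. Let $\lambda$ be the least eigenvalue of $\Ric$. The pinching condition at $p$ is
\begin{equation}\label{P}
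\lambda(p,t)\ge cR(p,t)\quad\text{for some $c>0$ and all $t\ge1$.}\tag{P}
\end{equation}
The metrics $g(t)$ decrease in $t$, and $|\Rm|\le C_nR$. By Shi's estimates \cite{Shi}, each $|\nabla^j\Rm|$ is bounded on $M\times[1,\infty)$. Cao's Harnack inequality \cite{Cao92,Cao97} states that, for $t>0$ and every $(1,0)$ vector $X$,
\begin{equation}\label{cao}
\frac{\partial R_\ijb}{\partial t}+R_{i\bar k}R_{k\bar\jmath}
+\nabla_XR_\ijb+\nabla_{\bar X}R_\ijb
+R_{\ijb k\bar l}X^k\bar X^l+\frac{R_\ijb}t\ge0
\end{equation}
in a unitary frame. We use it in the following integrated form. Neither form requires $\Ric>0$.

\begin{lem}\label{harnack}
Let $\varphi$ be $R$ or $\lambda$. For $x,y\in M$ and $0<s<t$,
\begin{equation}\label{H}
s\varphi(x,s)\le \exp\Big(\frac{d_s(x,y)^2}{t-s}\Big)\,t\varphi(y,t).
\end{equation}
Moreover, let $A(t)$ be the matrix of the Ricci endomorphism at $p$ in a unitary frame evolving by $e_a'=\frac12\Ric(e_a)$. Then $tA(t)$ is nondecreasing.
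\end{lem}

\begin{proof}
Let $\sigma(u)$, $s\le u\le t$, be a minimal $g(s)$-geodesic from $x$ to $y$, and let $X=\sigma'$. Transport a unitary frame along $\sigma$ by $\frac{\nabla}{du}e_a=\frac12\Ric(e_a)$, using $g(u)$ at time $u$. The frame stays unitary. If $A(u)$ is the matrix of $\Ric$ in it, then the first four terms of \eqref{cao} make up $A'$. The fifth is at most $|X|^2A$, because the bisectional curvature is nonnegative. Hence $u\exp(\int_s^u|X|^2)A(u)$ is nondecreasing. Since $g(u)\le g(s)$, we have $\int_s^t|X|^2\le d_s(x,y)^2/(t-s)$. Both assertions follow.
\end{proof}

In particular $\tau(t)=\int_1^tR(p,s)\,ds\ge R(p,1)\log t$ tends to infinity.

\begin{lem}\label{shrink}
Assume \eqref{P}. For each compact set $K$ there are $a,b>0$ such that, for all large $t$,
\begin{equation}\label{rates}
e^{-b\tau(t)}g(1)\le g(t)\le e^{-a\tau(t)}g(1)\quad\text{on }K.
\end{equation}
\end{lem}

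\begin{proof}
By \eqref{H} and \eqref{P}, for $x\in K$ and $s\ge2$,
$$
C^{-1}R(p,s-1)\le\lambda(x,s)\le R(x,s)\le CR(p,s+1).
$$
For $0\ne v\in T_xM$, the quantity $-\partial_s\log|v|^2$ lies between $\lambda$ and $R$. Integrate in $s$, and note that $\tau(t\pm1)=\tau(t)+O(1)$ since $R$ is bounded.
\end{proof}

\begin{lem}\label{inj}
Assume \eqref{P} and that $M$ is simply connected. Then for all $x\in M$ and $t>0$,
\begin{equation}\label{I}
\inj_t(x)\ge c_n\Big(\frac1t+\sup_{s\ge t}R(x,s)\Big)^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
Rescale so that the expression in parentheses is $1$. Then $t\ge1$ and $R(x,s)\le1$ for $s\ge t$. For such $s$, \eqref{H} gives $R\le2e<6$ on $B_s(x,1)\times[s,s+1]$. Hence a curve from $x$ with $L_{s+1}<e^{-3}$ stays in $B_s(x,1)$ and has $L_s\le e^3L_{s+1}$.

Let $E_s$ be the exponential map of $g(s)$ at $x$. By Rauch's theorem there is $\rho=\rho(n)<1$ such that, on the ball of radius $\rho$, $E_s$ is a local diffeomorphism which distorts lengths by a factor of at most $2$. By the Gauss lemma, a loop at $x$ with $L_s<\rho$ has a lift by $E_s$ starting at $0$. Call the loop {\it $s$-trivial} if this lift is closed. The lift depends continuously on the loop. So a loop is $s$-trivial if it can be contracted through loops at $x$ with $L_s<\rho$.

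Put $c_n=e^{-3}\rho/8$, and let $\sigma$ be a loop at $x$ with $L_t(\sigma)<2c_n$. Suppose that $s\ge t$ and that $\sigma$ is $(s+1)$-trivial, with lift $\tilde\sigma$. The loops $E_{s+1}(u\tilde\sigma)$, $0\le u\le1$, have $L_{s+1}<8c_n$ and therefore $L_s<\rho$. Thus $\sigma$ is $s$-trivial.

Now fix a smooth contraction of $\sigma$ in $M$. By Lemma \ref{shrink} its loops become uniformly short, so $\sigma$ is $(t+k)$-trivial for a large integer $k$. By downward induction it is $t$-trivial. It is therefore not a nonconstant $g(t)$-geodesic, whose lift would be a segment. Klingenberg's lemma gives $\inj_t(x)\ge c_n$.
\end{proof}

We also need the standard holomorphic charts of Tian and Yau \cite{TY}, whose construction we recall. Let $g_e$ be the Euclidean metric.

\begin{lem}\label{charts}
Let $h$ be a complete K\"ahler metric with $\inj(p)\ge r_0$ and with $|\nabla^j\Rm|\le C_j$ on $B(p,r_0)$ for all $j\ge0$. There is an injective holomorphic map $z:B(p,r_1)\to\C^n$ with $z(p)=0$, with $dz_p$ any prescribed unitary map, and with
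$$
C^{-1}h\le z^*g_e\le Ch,\qquad |\nabla^2z|\le C.
$$
Its image contains a ball $\{|z|\le\delta\}$. The positive constants $r_1,\delta,C$ depend only on $n$, $r_0$ and the $C_j$.
\end{lem}

\begin{proof}
Let $d=d(p,\cdot)$ and $w=\exp_p^{-1}$, with values in $T_pM=\C^n$. Then $|\bar\partial w|\le Cd^2$ and $|\Delta w|\le Cd$. For small $r$ we have $\nabla^2d^2\ge h$ on $B(p,2r)$. H\"ormander's $L^2$ estimate on this ball, with weight $d^2/r^2$, gives $u$ with $\bar\partial u=\bar\partial w$ and root mean square at most $Cr^3$. Since $\Delta u=\Delta w$, interior estimates give $|du|\le Cr^2$ on $B(p,r)$. For a small fixed $r=r_1$, the holomorphic map $w-u$ is thus bi-Lipschitz on $B(p,r_1)$. Its Hessian is bounded there because it is harmonic on $B(p,2r_1)$. Normalize it by an affine map to obtain $z$. Lifting radial segments gives the assertion on the image.
\end{proof}

\begin{thm}\label{main}
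Assume \eqref{P}. Then $M$ is simply connected, it is homeomorphic to $\R^{2n}$, and \eqref{I} holds for all $x\in M$ and $t>0$.
\end{thm}

\begin{proof}
Lift $g(t)$ and $p$ to the universal cover $\widetilde M$. There Lemma \ref{inj} gives $\inj_t(p)\ge r_0>0$ for $t\ge1$. The balls $B_k(p,r_0)$ form an increasing sequence of open cells, and they exhaust $\widetilde M$ by Lemma \ref{shrink}. Such a union is homeomorphic to $\R^{2n}$ by Brown's theorem \cite{Brown}. It remains to show that the deck group is trivial. This group is torsion free, because $\widetilde M$ is contractible and finite dimensional \cite[Proposition 2.45]{Hatcher}.

Suppose then that $\gamma$ is a deck transformation of infinite order. Let $K$ be a closed $g(1)$-ball about $p$ containing $\gamma(p)$, and let $a,b$ be as in Lemma \ref{shrink}. Since $\gamma$ preserves every $g(t)$, the estimate \eqref{rates} holds on
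$$
K_N=K\cup\gamma K\cup\dots\cup\gamma^{N-1}K
$$
{\it with the same $a$ and $b$ for every $N$}. Fix $N$. For large $t$, let $z$ be the chart of Lemma \ref{charts} for $g(t)$, and write $D=\{|z|\le\delta\}$ and $\tau=\tau(t)$. The points of $K_N$ are joined to $p$ within $K_N$ by paths of bounded $g(1)$-length. Hence $K_N\subset D$ for large $t$, and
\begin{equation}\label{small}
\log|z|^2\le-a\tau+C_N\quad\text{on }K_N,
\end{equation}
with $C_N$ independent of $t$.

Let $\Theta>0$ be the Ricci form of $g(1)$. In the chart $z$ we have $\Theta=\ddb u$, where $u=-\log\det g_\ijb(1)$. Recall that $g(t)$ is uniformly equivalent to $g_e$ on $D$. So $g(1)\ge g(t)$ and \eqref{rates} give
\begin{equation}\label{potential}
u\le C_0\quad\text{on }D,\qquad u\ge-nb\tau-C_0\quad\text{on }K_N,
\end{equation}
with $C_0$ independent of $t$. Put
$$
v=\kappa\log\frac{|z|^2}{\delta^2}+C_0+2,\qquad \kappa=\frac{2nb}a.
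$$
Then $v>u+1$ near $\partial D$. By \eqref{small} and \eqref{potential}, we can fix $t$ so large that $v<u-1$ near $K_N$.

Let $w=\frac12\big(u+v+\chi(u-v)\big)$, where $\chi$ is smooth and convex and $\chi(s)=|s|$ for $|s|\ge1$. This regularized maximum is plurisubharmonic. It equals $v$ near $\partial D$, and it equals $u$ near $K_N$, so it is smooth also at $p$. By Stokes' theorem, $\int_D(\ddb w)^n$ is a boundary integral involving only $v$, and its value is $(2\pi\kappa)^n$. Choose a small ball $U\subset K$ about $p$ whose translates $\gamma^jU$, $j\in\mathbb Z$, are disjoint. Then
$$
N\int_U\Theta^n\le\int_{K_N}\Theta^n\le\int_D(\ddb w)^n=(2\pi\kappa)^n.
$$
Neither $U$ nor $\kappa$ depends on $N$, so this is impossible for large $N$.
\end{proof}

\section{The complex structure}

\begin{thm}\label{domain}
Assume \eqref{P}. Then $M$ is biholomorphic to a pseudoconvex domain in $\C^n$.
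\end{thm}

\begin{proof}
For $n=1$ this follows from Theorem \ref{main} and the uniformization theorem. For $n\ge2$ we use the theorem of Anders\'en and Lempert \cite[Theorem 2.1]{AL}: a biholomorphism between convex domains in $\C^n$ is a locally uniform limit of automorphisms of $\C^n$.

For $k=1,2,\dots$, let $z_k$ be the chart of Lemma \ref{charts} for $g(k)$. The constants are uniform by Theorem \ref{main}, and both $z_k$ and $z_{k+1}$ are defined on $B_k(p,r_1)$. Since $\Ric$ and $\nabla\Ric$ are bounded, $g(k)$ and $g(k+1)$ are uniformly equivalent and their connections differ by a uniformly bounded tensor. Hence the flat connection of either chart differs from that of $g(k)$ by a uniformly bounded tensor. The function $q=d_k(p,\cdot)^2$ satisfies $\nabla^2q\ge g(k)$ and $|dq|=2\sqrt q$ on a ball of uniform radius. So for a small $r$ independent of $k$, its Euclidean Hessian in both charts is positive definite on $B_k(p,2r)$. Put $\Omega_k=B_k(p,r)$. The domains $z_k(\Omega_k)$ and $z_{k+1}(\Omega_k)$ are connected and have strictly convex boundaries, so they are convex.

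Thus $z_k\circ z_{k+1}^{-1}$ can be approximated by automorphisms on $z_{k+1}(\Omega_k)$. Given $\e>0$, we can therefore choose automorphisms $\Psi_1=\mathrm{id},\Psi_2,\dots$ successively so that
$$
|\Psi_{k+1}\circ z_{k+1}-\Psi_k\circ z_k|\le2^{-k}\e\quad\text{on }B_k(p,r/2).
$$
These balls increase and exhaust $M$. Hence the injective maps $\Psi_k\circ z_k$ converge locally uniformly to a holomorphic map $\psi:M\to\C^n$. For small $\e$, $d\psi_p$ is invertible, so $\psi$ is injective by Hurwitz's theorem. Each $\psi(\Omega_k)$ is biholomorphic to a convex domain and is therefore pseudoconvex. So is their increasing union $\psi(M)$.
\end{proof}

\begin{rem}
Pinching was used only to obtain \eqref{rates}, and it suffices to have \eqref{rates} along a sequence of times. So Theorems \ref{main} and \ref{domain} hold under the weaker condition $\limsup_{t\to\infty}\tau(t)^{-1}\int_1^t\lambda(p,s)\,ds>0$.
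\end{rem}

In two cases Chau and Tam \cite{CT-complex,CT-quad,CT} identify $M$ with all of $\C^n$. To keep the paper self-contained we include a proof. It is a variant of the Poincar\'e-Dulac method for attracting basins; compare \cite{RR,Peters}.

\begin{thm}\label{cn}
Suppose that either
\begin{itemize}
\item[(a)] $tR(p,t)$ is bounded for some $p\in M$, or
\item[(b)] the flow is eternal, and the Basic Assumption holds on $M\times\R$.
\end{itemize}
Then \eqref{P} holds and $M$ is biholomorphic to $\C^n$. In case {\rm(a)} we also have $R\le C/t$ and $\inj_t\ge C^{-1}\sqrt t$ on all of $M$.
\end{thm}

\begin{proof}
Let $A(t)$ be as in Lemma \ref{harnack}. In case (a), $tA(t)$ increases to a positive definite limit $A_\infty$. In case (b), moving the initial time to $-\infty$ shows that $A(t)$ itself does so. Either way \eqref{P} holds. In case (a), letting $t\to\infty$ in \eqref{H} with $y=p$ gives $sR(x,s)\le\lim_{t\to\infty}tR(p,t)$, and then \eqref{I} bounds the injectivity radius.

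Put $h_k=e^{-k}g(e^k)$ in case (a), and $h_k=g(k)$ in case (b). Lemma \ref{charts} gives uniform charts $z_k$ for $h_k$. We align them at $p$ with the frame of Lemma \ref{harnack}, in which the components of a fixed vector satisfy $\xi'=-\frac12A\xi$. The maps $F_k=z_{k+1}\circ z_k^{-1}$ fix $0$ and are uniformly bounded on a fixed ball. Their linear parts $\Lambda_k$ converge to $\Lambda=e^{-(I+A_\infty)/2}$ in case (a), and to $\Lambda=e^{-A_\infty/2}$ in case (b). We may take $\Lambda=\operatorname{diag}(e^{-\mu_1},\dots,e^{-\mu_n})$ with $\mu_j>0$.

Fix $\theta$ with $\|\Lambda\|<\theta<1$. By Cauchy's estimates there is a ball $D$ about $0$ on which $|F_k(z)|\le\theta|z|$ for all large $k$. For these $k$ the sets $U_k=z_k^{-1}(D)$ increase, and they exhaust $M$ by Lemma \ref{shrink}. Choose $\e>0$ such that $\theta e^{(2n+1)\e}<1$ and no $\mu_j+\e$ equals $\alpha\cdot\mu$ for a multi-index $\alpha$. We claim that there is a holomorphic map $f:M\to\C^n$ with $f(p)=0$, with $df_p$ invertible, and with
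\begin{equation}\label{growth}
|f_j|\le Ce^{(\mu_j+\e)k}\quad\text{on }U_k.
\end{equation}

Fix $j$, put $\nu=\mu_j+\e$, and choose $N\ge2$ with $e^\nu\theta^N<1$. For $1\le m<N$, consider sequences $(u_k)_{k\ge0}$ of homogeneous polynomials of degree $m$, with the norm $\sup_ke^{-\nu k}\|u_k\|$. The operator $T_0u=(u_k-u_{k+1}\circ\Lambda)$ has a bounded right inverse on this Banach space. Indeed, for the coefficient of $z^\alpha$ one must solve $x_k-e^{-\alpha\cdot\mu}x_{k+1}=y_k$, and one takes
$$
x_k=\sum_{l\ge k}e^{(k-l)\alpha\cdot\mu}y_l
\qquad\text{or}\qquad
x_k=-\sum_{l<k}e^{(k-l)\alpha\cdot\mu}y_l
$$
according as $\alpha\cdot\mu>\nu$ or $\alpha\cdot\mu<\nu$. Discard finitely many charts and renumber, so that $\eta=\sup_k\|\Lambda_k-\Lambda\|$ is small enough for all $j$ and $m$. Then $Tu=(u_k-u_{k+1}\circ\Lambda_k)$ also has a right inverse $S$, bounded independently of $\eta$.

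The sequence $u_k=e^{\mu_jk}z^j$ satisfies $T_0u=0$. So $P=u-STu$ satisfies $TP=0$ and $P_0=z^j+O(\eta)$. For $m=2,\dots,N-1$ in turn, apply $S$ to the degree $m$ part of $(P_k-P_{k+1}\circ F_k)$ and subtract the result from $P$. This gives polynomials $P_k$ with
$$
|P_k|\le Ce^{\nu k},\qquad |P_k-P_{k+1}\circ F_k|\le Ce^{\nu k}|z|^N\quad\text{on }D.
$$
On $U_k$ we have $|z_l|\le C\theta^{l-k}$ for $l\ge k$. Hence $f_j=\lim_lP_l\circ z_l$ exists and satisfies \eqref{growth}. Its differential at $p$ is that of $P_0\circ z_0$, so $df_p$ is invertible for small $\eta$. This proves the claim.

Now let $G_k=\Lambda^k\circ f\circ z_k^{-1}$. Then $G_k(0)=0$ and $|G_k|\le Ce^{\e k}$ on $D$. Since $\det\Lambda_k\to\det\Lambda$, we have $|\det G_k'(0)|\ge C^{-1}e^{-\e k}$. Cauchy's estimates and Cramer's rule give $\|G_k''\|\le Ce^{\e k}$ on $\frac12D$ and $\|G_k'(0)^{-1}\|\le Ce^{n\e k}$. By the inverse function theorem, $G_k$ is injective on the ball of radius $C^{-1}e^{-(n+1)\e k}$ about $0$, and its image contains the ball of radius $C^{-1}e^{-(2n+1)\e k}$ about $0$. For fixed $x,y\in M$ and $\zeta\in\C^n$, the points $z_k(x)$, $z_k(y)$ and $\Lambda^k\zeta$ are $O(\theta^k)$, so they lie in these balls for large $k$. Thus $f$ is injective and surjective.
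\end{proof}

\section{Gradient K\"ahler-Ricci soliton limits}

With \eqref{I} available, soliton limits follow from two classical results.

The first is Hamilton's compactness theorem \cite{Ham}, in its local form (see \cite{Top}). Consider complete pointed flows on time intervals exhausting an open interval $I$, whose injectivity radii at the base points are bounded below at a time $s_0\in I$. Suppose that for each compact $I'\subset I$ there is $C$ such that, for every $\rho$, all but finitely many of the flows have $|\Rm|\le C$ on $B_{s_0}(p,\rho)\times I'$. Then a subsequence converges smoothly to a complete flow on $I$.

The second is Cao's theorem \cite{Cao97}. Consider a complete K\"ahler-Ricci flow with nonnegative bisectional and positive Ricci curvature on a simply connected noncompact manifold. If it is defined for $s\in\R$ and $R$ attains its space-time maximum, it is a steady gradient soliton. If it is defined for $s>0$ and $sR$ attains its space-time maximum, it is an expanding gradient soliton.

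\begin{thm}\label{limits}
Assume \eqref{P}.
\begin{itemize}
\item[(i)] If $\liminf_{t\to\infty}R(p,t)>0$, then for any $t_i\to\infty$ the flows $(M,g(t_i+s),p)$ subconverge to an eternal solution.
\item[(ii)] If $tR(p,t)$ is bounded, then for any $t_i\to\infty$ the manifolds $(M,t_i^{-1}g(t_i),p)$ subconverge to an expanding gradient soliton.
\item[(iii)] If $tR(p,t)\to\infty$, there are $t_i\to\infty$ such that, with $a_i=R(p,t_i)$, we have $\inj_{t_i}(p)\ge C^{-1}a_i^{-1/2}$ and $(M,a_ig(t_i),p)$ converges to a steady gradient soliton. If $\liminf_{t\to\infty}R(p,t)=0$, we can arrange that $a_i\to0$.
\end{itemize}
Each limit is complete, has bounded nonnegative bisectional curvature and positive Ricci curvature, and is biholomorphic to $\C^n$.
\end{thm}

\begin{proof}
Each limit flow below is K\"ahler and noncompact, and has $\lambda\ge cR>0$ at its base point $o$ at all times. By \eqref{H} its Ricci curvature is then positive everywhere. Put $\phi(t)=tR(p,t)$, which is nondecreasing.

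Part (i) follows from \eqref{I}, compactness and Theorem \ref{cn}(b). In (ii), Theorem \ref{cn}(a) shows that the flows $t_i^{-1}g(t_is)$, $s>0$, subconverge. The limit has $sR\le\lim\phi$, with equality at $o$. Restarted at $s=1$, it satisfies the hypothesis of Theorem \ref{cn}(a). So its underlying manifold is $\C^n$, and Cao's theorem applies.

For (iii), put $g_i(s)=a_ig(t_i+s/a_i)$, with scalar curvature $R_i$. Call a sequence $t_i\to\infty$ {\it good} if $R_i(p,s)\to1$ locally uniformly in $s\in\R$. We make two observations.

\medskip
(A) {\it If $T_i\to\infty$ and $\phi(2T_i)\le4\phi(T_i)$, there is a good sequence with $t_i\in[T_i,2T_i]$.}

Divide $[T_i,2T_i]$ into $N_i=\lceil\phi(T_i)^{1/2}\rceil$ equal intervals. On one of them $\phi$ varies by a factor of at most $4^{1/N_i}$, so $R(p,\cdot)$ varies by a factor tending to $1$. Let $t_i$ be its midpoint. Since $a_i\ge\frac12R(p,T_i)$, the rescaled length of this interval is at least $\phi(T_i)/(2N_i)$, which tends to infinity.

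\medskip
(B) {\it If $t_i$ is good and $\inj_{g_i(0)}(p)$ is bounded below, then a subsequence of $g_i$ converges to a steady gradient soliton on $\C^n$. Along it, $\inj_{g_i(0)}(p)\ge c_n/2$ for large $i$.}

For $s<s'$ in a bounded interval, \eqref{H} gives
\begin{equation}\label{local}
R_i(x,s)\le(1+o(1))\exp\Big(\frac{d_{g_i(s)}(p,x)^2}{s'-s}\Big).
\end{equation}
Given $\rho$ and $S$, take $s'$ large. It follows that $R_i\le2$ on $B_{g_i(-S)}(p,\rho)\times[-S,S]$ for large $i$, and so this ball contains $B_{g_i(0)}(p,e^{-S}\rho)$. Compactness gives a complete eternal limit. Letting $i\to\infty$ and then $s'\to\infty$ in \eqref{local} shows that the limit has $R\le1$, with equality at $o$. Now apply Theorem \ref{cn}(b) and Cao's theorem. Finally, \eqref{I} applied to the limit, with the initial time moved to $-\infty$, gives $\inj(o)\ge c_n$. The last assertion follows by smooth convergence.

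\medskip
Choose $T_i\to\infty$ with $R(p,T_i)\ge\frac12\sup_{t\ge T_i}R(p,t)$. Then (A) gives a good sequence with $\sup_{t\ge t_i}R(p,t)\le4a_i$, and (B) applies by \eqref{I}. This proves (iii), except that we must still arrange $a_i\to0$ when $\liminf R(p,t)=0<\limsup R(p,t)$.

In that case fix $0<a<\frac12\limsup R(p,t)$. Take a large $T_0$ with $R(p,T_0)>2a$, and let $2T$ be the first later time at which $R(p,\cdot)=a$. Monotonicity of $\phi$ gives $T>T_0$ and then $a\le R(p,\cdot)\le2a$ on $[T,2T]$. So (A) gives a good sequence with $a\le a_i\le2a$. As $a$ is fixed, \eqref{I} allows us to apply (B). The resulting bound $c_n/2$ does not depend on $a$. Letting $a\to0$ and choosing a diagonal sequence, we obtain a good sequence with $a_i\to0$ to which (B) applies.
\end{proof}

\begin{rem}\label{compare}
The hypotheses of each of Theorems 2.1--2.3 of \cite{CT} imply \eqref{P}, and their conclusions are contained in Theorems \ref{main}, \ref{domain}, \ref{cn} and \ref{limits}. For \cite[Theorem 2.1(iv)]{CT}, note that the $a_i$ in (iii) then subconverge to a positive number, so the rescaling can be omitted. The bound in \cite[Theorem 2.3(i)]{CT} is printed with $a_i^{-1}$. What is proved there, as here, is a lower bound for the injectivity radius of $a_ig(t_i)$, which corresponds to $a_i^{-1/2}$.
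\end{rem}

\end{document}
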